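\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Rainbow paths and 2-factors in 3/2-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    A graph is $(P_4 \cup P_{10})$-free if none of its induced subgraphs is the disjoint union of a path on four vertices and a path on ten vertices.
    Sanka proved that such a graph has a 2-factor whenever it is $\frac{3}{2}$-tough and has at least three vertices.
    In this paper, we give a short proof of this theorem, assuming only Tutte's 2-factor theorem.
    The proof turns a Tutte pair into an edge-colored multigraph whose color classes have minimum degree at least two.
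    One cutset inequality and one double count then produce the two induced paths.
\end{abstract}

\section{Introduction}\label{sec:intro}

We first fix some notation, following \cite{Diestel} for standard terms.
Graphs are finite and simple, while multigraphs may have parallel edges.
For a graph $G$, the symbols $d_G(x)$, $\delta(G)$ and $\omega(G)$ stand for the degree of a vertex $x$, the minimum degree and the number of components.
If $X$ is a vertex or a subgraph of $G$ and $T$ is a vertex set disjoint from it, then $e_G(X,T)$ is the number of edges between $X$ and $T$, and $N_T(X)$ is the set of vertices of $T$ with a neighbor in $X$.
These vertices are called {\it adjacent} to $X$.
We write $P_n$ and $K_n$ for the path and the complete graph of order $n$, and $H \cup H'$ for the disjoint union of two graphs.
We call $G$ {\it $H$-free} if no induced subgraph of $G$ is a copy of $H$.

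A {\it $2$-factor} is a 2-regular spanning subgraph.
A graph $G$ is {\it $t$-tough} if $|W| \geq t \cdot \omega(G-W)$ whenever $W \subset V(G)$ and $\omega(G-W) \geq 2$.
Chv\'{a}tal \cite{Chvatal} defined toughness and conjectured that sufficiently tough graphs on at least three vertices are hamiltonian.
The corresponding question for 2-factors was settled by Enomoto, Jackson, Katerinis and Saito.

\begin{thm}[\cite{EJKS}, 1985]
    A $2$-tough graph on at least three vertices has a $2$-factor, and no smaller constant has this property.
\end{thm}

Less toughness suffices when induced subgraphs are excluded.
The sharp constant is $\frac{3}{2}$ for split graphs, by the work of Kratsch, Lehel and M\"{u}ller \cite{KLM}, and for chordal graphs, by the work of Bauer, Katona, Kratsch and Veldman \cite{BKKV}.
Grimm, Johnsen and Shan \cite{GJS} found the sharp bounds when a linear forest on five, six or seven vertices is forbidden, and Xu and Zhou \cite{XZ} combined forbidden linear forests with connectivity conditions.
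Our subject is the following theorem of Sanka.

\begin{thm}[\cite{Sanka}, 2023]\label{thm:main}
    If $G$ is a $\frac{3}{2}$-tough $(P_4 \cup P_{10})$-free graph with at least three vertices, then $G$ has a $2$-factor.
\end{thm}

Split graphs show that $\frac{3}{2}$ cannot be lowered.
As Sanka observed, graphs of Bauer and Schmeichel \cite{BS} show that neither path can be lengthened.

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Sanka}.
It has two main cases with different cutsets.
The second case splits into two subcases, each requiring an analysis of equality, and the last subcase reroutes a long induced path four times.

We give a shorter proof.
We keep Sanka's plan of running $P_{10}$ through three odd components of a Tutte pair and $P_4$ through a fourth.
The new step is to record all the usable paths at once, as the edges of a multigraph colored by the odd components, and to show that each color class has minimum degree at least two.
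This lets us extend paths greedily, and it replaces the equality analysis and the rerouting by a double count.

Section \ref{sec:pre} states Tutte's criterion and constructs the multigraph.
Section \ref{sec:proof} proves Theorem \ref{thm:main}.
Section \ref{sec:ex}, which is not needed for the proof, describes the multigraph for the examples of Bauer and Schmeichel.

\section{Tutte's 2-factor theorem and an auxiliary multigraph}\label{sec:pre}

Consider disjoint vertex sets $S$ and $T$ of a graph $G$.
A component $C$ of $G-(S \cup T)$ is {\it odd} if $e_G(C,T)$ is odd.
Writing $h(S,T)$ for the number of odd components, put
\[\eta(S,T)=2|S|-2|T|+\sum_{x \in T}d_{G-S}(x)-h(S,T).\]

\begin{thm}[\cite{Tutte}, 1952]\label{thm:Tutte}
    The number $\eta(S,T)$ is always even, and $G$ has a $2$-factor if and only if $\eta(S,T) \geq 0$ for all disjoint $S,T \subset V(G)$.
\end{thm}

For the rest of this section, let $G$ be a graph without a 2-factor.
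Then $G$ has a {\it Tutte pair}, that is, a pair $(S,T)$ with $\eta(S,T) \leq -2$.
We fix a Tutte pair for which $|T|-|S|$ is minimum.
Thus, deleting a vertex from $T$, or adding to $S$ a vertex outside $S \cup T$, increases $\eta$ by at least 2.

These two exchanges are standard; see Kanno and Shan \cite[Lemma 3.2]{KS}.
The last assertion of the next lemma comes from the same calculation.
It is an analogue of the factor-criticality of components in the Gallai--Edmonds theory of matchings.

\begin{lem}\label{lem:pair}
    The pair $(S,T)$ has the following properties.
    \begin{enumerate}[$(i)$]
        \item For each $x \in T$, the neighbors of $x$ in $G-S$ lie in distinct odd components. In particular, $T$ is independent.
        \item If a vertex $v$ of an odd component $C$ has a neighbor in $T$, then $e_G(v,T)=1$, and $e_G(X,T)$ is even for every component $X$ of $C-v$.
    \end{enumerate}
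\end{lem}
\begin{proof}
    For $(i)$, let $k$ be the number of odd components adjacent to $x$.
    The other odd components remain odd components for the pair $(S,T \setminus \{x\})$, so
    \[2 \leq \eta(S,T \setminus \{x\})-\eta(S,T) \leq 2-d_{G-S}(x)+k.\]
    Hence $d_{G-S}(x) \leq k$, which gives $(i)$.

    For $(ii)$, let $k'$ be the number of components $X$ of $C-v$ with $e_G(X,T)$ odd.
    Then $h(S \cup \{v\},T)=h(S,T)-1+k'$, so
    \[2 \leq \eta(S \cup \{v\},T)-\eta(S,T)=3-e_G(v,T)-k'.\]
    Hence $e_G(v,T)=1$ and $k'=0$.
\end{proof}

As in \cite{Sanka}, an odd component $C$ is {\it strong} if $e_G(C,T) \geq 3$.
Let $\C$ be the set of strong components.
For $x \in T$, let $\C_x$ be the set of strong components adjacent to $x$, and put $b(x)=|\C_x|$.
By Lemma \ref{lem:pair}$(i)$, the sum $\sum_{x \in T}d_{G-S}(x)$ counts the edges between $T$ and the odd components, and $\sum_{x \in T}b(x)$ counts those going to strong components.
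An odd component that is not strong contributes 1 to the first sum and 1 to $h(S,T)$, so it cancels in $\eta(S,T)$, as in \cite{KS,GJS}.
Therefore
\begin{equation}\label{eq:eta}
    \eta(S,T)=2|S|+\sum_{x \in T}\bigl(b(x)-2\bigr)-|\C| \leq -2.
\end{equation}

For $C \in \C_x$, denote by $x_C$ the unique neighbor of $x$ in $C$.
By Lemma \ref{lem:pair}$(ii)$, $x$ is in turn the unique neighbor of $x_C$ in $T$.
The paths in the next definition are a variant of the basic paths of \cite{Sanka}.

\begin{defn}\label{def:M}
    For $C \in \C$, let $M_C$ be the simple graph on $N_T(C)$ in which distinct vertices $x$ and $y$ are joined if $C$ contains a path from $x_C$ to $y_C$ whose internal vertices have no neighbors in $T$.
    Let $M$ be the multigraph on $T$ formed by the edges of all the graphs $M_C$, where the edges of $M_C$ have {\it color} $C$.
    A subgraph of $M$ is {\it rainbow} if its edges have distinct colors; it need not be induced.
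\end{defn}

\begin{lem}\label{lem:M}
    The multigraph $M$ has the following properties.
    \begin{enumerate}[$(i)$]
        \item $\delta(M_C) \geq 2$ for every $C \in \C$.
        \item If $M$ contains a rainbow $P_2 \cup P_4$, then $G$ contains an induced $P_4 \cup P_{10}$.
    \end{enumerate}
\end{lem}
\begin{proof}
    For $(i)$, let $x \in N_T(C)$ and $A=\{y_C \mid y \in N_T(C) \setminus \{x\}\}$, and let $X$ be the component of $C-A$ containing $x_C$.
    If $y_C \in A$ is adjacent to $X$, then $xy \in E(M_C)$.
    Since $C$ is connected and $A \neq \emptyset$, some $v \in A$ is adjacent to $X$.
    If $v$ were the only such vertex, then $X$ would be a component of $C-v$ with $e_G(X,T)=1$, contrary to Lemma \ref{lem:pair}$(ii)$.
    So $x$ has at least two neighbors in $M_C$.

    For $(ii)$, consider an edge $xy$ of the rainbow subgraph, say of color $C$.
    Take a shortest path from $x_C$ to $y_C$ of the kind in Definition \ref{def:M}.
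    This path is induced and has at least two vertices, and its only edges to $T$ are $x_Cx$ and $y_Cy$.
    The four paths so obtained lie in distinct components of $G-(S \cup T)$, and $T$ is independent.
    Together with the six vertices of the rainbow subgraph, they therefore induce in $G$ a copy of $P_2 \cup P_4$ with every edge subdivided at least twice.
    This graph contains an induced $P_4 \cup P_{10}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that $G$ satisfies the hypotheses of Theorem \ref{thm:main} but has no 2-factor.
Take $(S,T)$ and $M$ as in Section \ref{sec:pre}.
The graph $G$ is not complete, so its toughness makes it 3-connected, and $\delta(G) \geq 3$.
The first claim is also the first step in \cite{Sanka}.

\begin{cla}\label{cla:S}
    $S \neq \emptyset$.
\end{cla}
\begin{proof}
    We have $T \neq \emptyset$ because $\eta(S,\emptyset)=2|S| \geq 0$.
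    Toughness then gives $h(\emptyset,T) \leq \omega(G-T) \leq |T|$, and so $\eta(\emptyset,T) \geq -2|T|+3|T|-|T|=0$.
\end{proof}

The next claim is our only other use of toughness.
Its cutset separates vertices of $T$ by deleting their neighbors in odd components, a device also used in \cite{KS,Sanka,GJS}.

\begin{cla}\label{cla:cut}
    If $L \subset T$ and $b(x) \leq 1$ for all $x \in L$, then
    \[|\C| \geq 3\,\omega(M-L)+1+\sum_{x \in T \setminus L}\bigl(b(x)-2\bigr).\]
\end{cla}
\begin{proof}
    Let $W=S \cup \{x_C \mid x \in L,\ C \in \C_x\}$.
    Consider a path in $G-W$ that joins two distinct vertices of $T$ and has no internal vertex in $T$.
    By Lemma \ref{lem:pair}$(i)$, its interior is nonempty and lies in an odd component $C$, which is strong since $e_G(C,T) \geq 2$.
    List the vertices $y \in N_T(C)$ for which $y_C$ is on the path, in the order in which the vertices $y_C$ occur.
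    This list is a path of $M_C$ with the same ends, and it avoids $L$ because each of these $y_C$ is outside $W$.
    It follows that two distinct vertices of $T$ can lie in one component of $G-W$ only if both belong to one component of $M-L$.
    Hence
    \[\omega(G-W) \geq |L|+\omega(M-L).\]

    We also have $2|W| \geq 3\,\omega(G-W)-1$, by toughness if $\omega(G-W) \geq 2$ and by Claim \ref{cla:S} otherwise.
    Using (\ref{eq:eta}), we obtain
    \begin{align*}
        3|L|+3\,\omega(M-L)-1 \leq 2|W| &= 2|S|+2\sum_{x \in L}b(x)\\
        &\leq |\C|-2-\sum_{x \in T \setminus L}\bigl(b(x)-2\bigr)+\sum_{x \in L}\bigl(b(x)+2\bigr).
    \end{align*}
    The last sum is at most $3|L|$, and the claim follows.
\end{proof}

\begin{cla}\label{cla:path}
    $M$ contains a rainbow $P_4$.
\end{cla}
\begin{proof}
    For each inclusion-maximal member of the family $\{\C_x \mid x \in T\}$, choose one vertex $x$ representing it.
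    Let $R$ be the set of chosen vertices, and let $L=\{x \in T \setminus R \mid b(x) \leq 1\}$.
    The sets $\C_x$ with $x \in R$ cover $\C$, and $b(x) \geq 2$ for $x \in T \setminus (L \cup R)$.
    Thus
    \[|\C| \leq \sum_{x \in R}b(x) \leq 2|R|+\sum_{x \in T \setminus L}\bigl(b(x)-2\bigr).\]
    Claim \ref{cla:cut} now gives $\omega(M-L)<|R|$, so some path of $M-L$ joins two distinct vertices of $R$.
    Its ends represent different sets, so it has an edge $xy$ with $\C_x \neq \C_y$.

    Let $C_2$ be the color of this edge.
    By symmetry, we may take $C_1 \in \C_x \setminus \C_y$.
    If $\C_y=\{C_2\}$, then $\C_y$ is a proper subset of $\C_x$, so $y \notin R$ and hence $y \in L$, a contradiction.
    So we may take $C_3 \in \C_y \setminus \{C_2\}$.
    By Lemma \ref{lem:M}$(i)$, $y$ has a neighbor $y' \neq x$ in $M_{C_3}$, and $x$ has a neighbor $x' \neq y'$ in $M_{C_1}$.
    Since $C_1 \notin \C_y$, we have $x' \neq y$ and the three colors are distinct.
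    Thus $x'xyy'$ is a rainbow path.
\end{proof}

\begin{cla}\label{cla:two}
    If $Q$ is a rainbow $P_4$ in $M$, then every $C \in \C$ is adjacent to at least two vertices of $Q$.
\end{cla}
\begin{proof}
    This is clear if the color $C$ occurs on $Q$, or if $N_T(C) \subset V(Q)$.
    Otherwise, take $y \in N_T(C) \setminus V(Q)$.
    By Lemma \ref{lem:M}$(i)$, $y$ has at least two neighbors in $M_C$, and by Lemma \ref{lem:M}$(ii)$, they all lie on $Q$.
\end{proof}

By Claim \ref{cla:path}, we can fix a rainbow path $Q=x_0x_1x_2x_3$.
Let $C_i$ be the color of its edge $x_{i-1}x_i$, and put $\sigma=\sum_{x \in T}\max\{b(x)-2,0\}$.
Apply Claim \ref{cla:cut} with $L=\{x \in T \mid b(x) \leq 1\}$.
Since $x_1 \notin L$, we have $\omega(M-L) \geq 1$, and so $|\C| \geq 4+\sigma$.
With Claim \ref{cla:two}, this yields
\[8+2\sigma \leq 2|\C| \leq \sum_{i=0}^3 b(x_i) \leq 8+\sigma.\]
Hence $\sigma=0$ and $|\C|=4$.
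In particular, $b(x) \leq 2$ for all $x \in T$.
So an internal vertex of a rainbow path is adjacent to no strong component other than the colors of its two edges, and Claim \ref{cla:two} gives the following.
\begin{itemize}
    \item[$(*)$] For any rainbow $P_4$, the one color it misses is adjacent to both of its ends and to neither of its internal vertices.
\end{itemize}

Let $C_4$ be the color missed by $Q$.
As $|N_T(C_4)| \geq 3$, by $(*)$ there is a vertex $y \in N_T(C_4) \setminus V(Q)$.
By Lemma \ref{lem:M}, $y$ has at least two neighbors in $M_{C_4}$, all on $Q$, and by $(*)$ they must be $x_0$ and $x_3$.
Then $yx_0x_1x_2$ is a rainbow path missing $C_3$, and $yx_3x_2x_1$ is a rainbow path missing $C_1$.
Applying $(*)$ to these two paths shows that $y$ is adjacent to $C_3$ and $C_1$, as well as to $C_4$.
This contradicts $b(y) \leq 2$, and Theorem \ref{thm:main} is proved. \qed

\section{Examples without a 2-factor}\label{sec:ex}

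We close with the graphs of Bauer and Schmeichel \cite{BS}, in the form used in \cite[Section 4]{Sanka}.
Fix $l \geq 1$ and $m \geq 2$.
Take disjoint complete graphs $A_1,\ldots,A_{2m+1}$ of order $2l+1$, a complete graph $B$ of order $n=(2l+1)(2m+1)$, and an independent set $T$ of $n$ further vertices.
Add a perfect matching between $T$ and $A_1 \cup \cdots \cup A_{2m+1}$, and another between $T$ and $B$.
Finally, add a set $S$ of $m$ vertices, each joined to every other vertex.
The resulting graph has $\eta(S,T)=2m-(2m+2)=-2$, so it has no 2-factor.
For fixed $m$, its toughness tends to 2 as $l \to \infty$ \cite{BS,Sanka}.

The pair $(S,T)$ has both properties in Lemma \ref{lem:pair}, so we may form $M$.
Here $M_B$ is the complete graph on $T$, and the graphs $M_{A_i}$ are disjoint copies of $K_{2l+1}$ covering $T$.
A path colored $A_1,B,A_2$ and an edge colored $A_3$ form a rainbow $P_2 \cup P_4$.
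On the other hand, every rainbow $P_3$ uses the color $B$, so $M$ has no rainbow $P_5$ and no rainbow $P_3 \cup P_3$.

The same obstruction is visible in the graph itself.
An induced $P_5$ avoids $S$, and it must meet $B$, because deleting $S$ and $B$ leaves only complete graphs with pendant vertices.
As $B$ is complete, the graph is $(P_5 \cup P_5)$-free.
This recovers Sanka's observation that $P_4 \cup P_{10}$ in Theorem \ref{thm:main} can be replaced neither by $P_5 \cup P_{10}$ nor by $P_4 \cup P_{11}$.

\end{document}
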